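\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\pp}{\mathcal P}
\newcommand{\I}{\mathsf I}
\newcommand{\oI}{\overline{\mathsf I}}
\newcommand{\chain}{\mathsf{CHAIN}}
\newcommand{\gig}{\mathsf{GIG}}
\newcommand{\prig}{\mathsf{PRIG}}
\newcommand{\diag}{\mathsf{DIAG}}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\cell}{cell}

\title{A Trichotomy for Zarankiewicz Numbers of\\ Geometric Bipartite Graphs Defined by Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{Zarankiewicz problem} in classes of bipartite graphs whose adjacency is given by a fixed system of comparisons between coordinates. Examples are the graphs of any fixed Ferrers dimension, grid intersection graphs, and the bipartite incidence, intersection and containment graphs of axis-parallel boxes. Let $Z(n;k)$ be the largest number of edges in a $K_{k,k}$-free graph of the class with at most $n$ vertices on each side.

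We characterize the classes with $Z(n;k)=O(nk)$, and we show that exactly one growth rate lies between this bound and that of points and rectangles. Every class satisfies one of
\[
Z(n;k)=\Theta(nk),\qquad Z(n;k)=\Theta\big(nk\,\alpha(n/k)\big),\qquad Z(n;k)=\Omega\Big(nk\,\frac{\log(n/k)}{\log\log(n/k)}\Big),
\]
where $\alpha$ is the inverse Ackermann function. Two obstructions separate the cases. A class is superlinear exactly when it contains the incidence graphs of points and rectangles with a corner on the diagonal. It is in the last case exactly when it contains the incidence graphs of points and arbitrary axis-parallel rectangles. The middle rate already occurs within Ferrers dimension four.
\end{abstract}

\section{Introduction}

Incidence, containment and crossing between two families of geometric objects are all recorded by bipartite graphs. A basic question is how dense such a graph can be if it has no large biclique.

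This is the Zarankiewicz problem. For a class $\C$ of bipartite graphs, let $Z_\C(n;k)$ be the maximum number of edges in a $K_{k,k}$-free graph of $\C$ with at most $n$ vertices on each side. K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} proved the bound $O_k(n^{2-1/k})$ for all graphs. In the other direction, the biclique $K_{k-1,n}$ shows that $O(nk)$ is the best one can hope for.

Geometric classes often come close to this minimum. Graphs defined by a bounded number of linear inequalities exceed it by at most a polylogarithmic factor~\cite{BCSTT,TZ}. For points and axis-parallel rectangles the factor is $\Theta(\log n/\log\log n)$ when $k$ is fixed~\cite{Chazelle,BCSTT,CH}. Chalermsook, Orgo and Zarsav~\cite{COZ} proved $O(nk)$ for graphs of Ferrers dimension three and for grid intersection graphs. They contrasted this with Ferrers dimension four, which contains the point--rectangle graphs. Their work raises two questions. Which classes attain the linear bound? What can happen between $nk$ and $nk\log n/\log\log n$?

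\subsection{Our contributions}

We answer both questions for all classes defined by systems of comparisons.

A \textbf{comparison system} $\Phi$ is a satisfiable finite set of inequalities $p<q$ between variables taken from two disjoint finite sets $X$ and $Y$. A bipartite graph $G=(U\cup V,E)$ belongs to the \textbf{comparison class} $\C(\Phi)$ if we can assign a vector of $\R^X$ to each $u\in U$, and a vector of $\R^Y$ to each $v\in V$, so that $uv\in E$ exactly when the two vectors together satisfy $\Phi$.

The single inequality $x<y$ defines the chain graphs, $\chain$. A system of $d$ such inequalities on distinct variables defines $\chain^d$, the graphs of Ferrers dimension at most $d$. The \textbf{interlacing class} $\I_\ell$ is defined by the chain
\[
x_1<y_1<x_2<y_2<\cdots\qquad\text{with $\ell$ variables.}
\]
We write $\diag$ for $\I_5$. It is the class of incidence graphs between points $(y_1,y_2)$ and rectangles $(x_1,x_2)\times(x_2,x_3)$, whose lower right corner lies on the diagonal. Table~\ref{tab} gives more examples.

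\begin{table}[h]
\centering\small
\begin{tabular}{l|p{5.3cm}|l|l}
\hline
\textbf{Class}&\textbf{Edges}&\textbf{System}&$Z_\C(n;k)$\\ \hline
$\chain^3$&a horizontal segment lies in a bottomless rectangle&$x_1<y_1,\ y_2<x_2,\ y_3<x_3$&$\Theta(nk)$ \cite{COZ}\\
$\gig$&a horizontal and a vertical segment cross&$x_1<y_1<x_2,\ y_2<x_3<y_3$&$\Theta(nk)$ \cite{COZ}\\ \hline
$\diag$&a point lies in a rectangle anchored on the diagonal&$x_1<y_1<x_2<y_2<x_3$&$\Theta(nk\,\alpha(n/k))$\\
$\I_4\cdot\I_2$&a horizontal segment has only its left end in a bottomless rectangle&$x_1<y_1<x_2<y_2,\ y_3<x_3$&$\Theta(nk\,\alpha(n/k))$\\
$\I_6$&two triples interlace&$x_1<y_1<\dots<x_3<y_3$&$\Theta(nk\,\alpha(n/k))$\\ \hline
$\prig$&a point lies in a rectangle&$x_1<y_1<x_2,\ x_3<y_2<x_4$&see Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Some comparison classes. The three middle bounds are proved here.}
\label{tab}
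\end{table}

We say that $\C$ \textbf{contains} a class $\D$ if $\D\subseteq\C$, possibly after exchanging the two sides in all graphs of $\D$. Note that $\diag\subseteq\prig$. Throughout, $k\ge2$ and $n\ge16k$, and implied constants depend only on the class.

\begin{theorem}[Trichotomy theorem]\label{thm:main}
Let $\C$ be a comparison class.
\begin{enumerate}
\item If $\C$ does not contain $\diag$, then $Z_\C(n;k)=\Theta(nk)$.
\item If $\C$ contains $\diag$ but not $\prig$, then $Z_\C(n;k)=\Theta(nk\,\alpha(n/k))$.
\item If $\C$ contains $\prig$, then $Z_\C(n;k)=\Omega\big(nk\,\frac{\log(n/k)}{\log\log(n/k)}\big)$.
\end{enumerate}
\end{theorem}

The number of variables is arbitrary, and the case can be read off from the system by a finite check (Corollary~\ref{cor:decide}). The middle case rests on our second main result.

\begin{theorem}\label{thm:ack}
$Z_{\diag}(n;k)=\Omega(nk\,\alpha(n/k))$ and $Z_{\I_6}(n;k)=O(nk\,\alpha(n/k))$.
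\end{theorem}

We will see that $\diag\subseteq\I_4\cdot\I_2\subseteq\I_6$, so both bounds are tight. The class $\diag$ is defined by four inequalities, so all three cases occur within Ferrers dimension four. They also occur among the interlacing classes: $\I_\ell$ is in the first case for $\ell\le4$, in the second for $\ell\in\{5,6\}$, and in the third for $\ell\ge7$.

We do not determine the exact order in the third case. Nor do we classify systems with disjunctions or with general linear inequalities, although our upper bounds pass to finite unions of relations by addition.

\medskip\noindent\textbf{Comparison to known results:}
The closest work is~\cite{COZ}, which places particular classes on either side of the linear threshold. Theorem~\ref{thm:main} locates the threshold itself, and it reduces every linear case to the two classes treated there. Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST} showed that a semialgebraic class with a linear bound for $k=2$ satisfies $O(nk)$ for all $k$. Their theorem does not say which classes have such a bound. We know of no earlier relation defined by linear inequalities whose Zarankiewicz number was shown to be both superlinear and $o(n\log n/\log\log n)$.

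Lemma~\ref{lem:local} is the bulky/thin argument of~\cite{COZ}, restated in a local form. The double recursions behind Theorem~\ref{thm:ack} follow the pattern used for Davenport--Schinzel sequences and lower envelopes~\cite{HS,WS,Nivasch}, and for queries on paths in trees~\cite{AS,Pettie}.

\medskip\noindent\textbf{Further related works:}
Rectangles touching a diagonal have been studied for packing, piercing and structure~\cite{CFPS,MPT}. Classification theorems of a similar kind are known for the chromatic numbers of type-graphs~\cite{AKRR}, for $\chi$-boundedness of set-defined classes~\cite{ABHSZ}, and for Zarankiewicz problems on box hypergraphs~\cite{CDLSW}. Smorodinsky~\cite{Smo} surveys Zarankiewicz problems in geometry.

\section{Preliminaries}

Our graphs have distinguished sides $U$ and $V$. Exchanging the sides turns $\C$ into a class $\overline\C$ with the same Zarankiewicz numbers. The product $\C\cdot\D$ consists of the graphs $(U\cup V,E_1\cap E_2)$ with $(U\cup V,E_1)\in\C$ and $(U\cup V,E_2)\in\D$. Writing two systems on disjoint sets of variables defines the product of their classes. Thus
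\[
\chain=\I_2,\qquad \prig=\I_3\cdot\I_3,\qquad \gig=\I_3\cdot\oI_3 .
\]
Negating all coordinates reverses every inequality and does not change the class. In particular, $\oI_2=\I_2$. Using one coordinate twice shows that $\I_3,\oI_3\subseteq\I_2^2$ and $\I_5\subseteq\I_4\cdot\I_2$.

An \textbf{ordering} of $\Phi$ is a linear order of its variables that satisfies $\Phi$. We may assume that all coordinates in a representation are distinct. Indeed, fix an ordering and subtract $i\varepsilon$ from the $i$-th variable at every vertex. For small $\varepsilon>0$, this turns each tie in an inequality of $\Phi$ into a violation and preserves the graph. A further small perturbation removes all other ties. Adding $i\varepsilon$ instead shows that closed and open objects give the same classes.

The Ackermann hierarchy is given by $A_1(q)=2q$ and, for $j\ge2$, by $A_j(1)=2$ and $A_j(q)=A_{j-1}(A_j(q-1))$. Thus $A_2(q)=2^q$ and $A_j(2)=4$. We put $\alpha(z)=\min\{j:A_j(3)\ge z\}$, which agrees with the other usual definitions up to an additive constant.

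We use two known results.

\begin{theorem}[\cite{COZ}; see also \cite{HMST}]\label{thm:gig}
A $K_{k,k}$-free graph in $\gig$ with $N$ vertices has $O(kN)$ edges.
\end{theorem}

\begin{theorem}[\cite{Chazelle,BCSTT,CH}]\label{thm:prig}
There are $K_{2,2}$-free graphs in $\prig$ with at most $n$ vertices on each side and $\Omega(n\log n/\log\log n)$ edges.
\end{theorem}

The next lemma finds interlacing classes inside a comparison class. A \textbf{layout} of $\Phi$ is a partition of the variables into a sequence of blocks with two properties. Each block lies in $X$ or in $Y$, and for every inequality $p<q$ of $\Phi$, the block of $q$ is not earlier than the block of $p$. A \textbf{stretch} is a sequence of $\ell\ge2$ consecutive blocks, alternating between $X$ and $Y$, in which any two neighbouring blocks are joined by an inequality of $\Phi$. Its \textbf{type} is $\I_\ell$ if it starts in $X$, and $\oI_\ell$ otherwise.

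\begin{lemma}\label{lem:layout}
If a layout of $\Phi$ has disjoint stretches of types $\D_1,\dots,\D_r$, then $\D_1\cdots\D_r\subseteq\C(\Phi)$.
\end{lemma}
\begin{proof}
Take a graph in the product and represent each factor with distinct coordinates. This gives a value to each block of each stretch, at every vertex of the appropriate side. Translate the representations into disjoint intervals that appear in the order of the stretches. Give the remaining blocks constant values outside these intervals, in the order of the layout. Finally, give each variable the value of its block plus a tiny offset, where the offsets increase along a fixed ordering of $\Phi$.

If $u$ and $v$ are adjacent in every factor, then the block values increase along the layout, and $\Phi$ holds. Otherwise two neighbouring blocks of a stretch have their values reversed, and the inequality joining them fails.
\end{proof}

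For example, $\I_4\cdot\I_2\subseteq\I_6$ and $\prig\subseteq\I_7$.

\section{Warm-up}

\subsection{A local bound in Ferrers dimension three}

The argument of~\cite{COZ} for $\chain^3$ produces a biclique that is spanned by the neighbours of a single edge. We need this additional information.

\begin{lemma}\label{lem:local}
Let $G=(U\cup V,E)\in\chain^3$, and let $F\subseteq E$ satisfy $|F|>6k(|U|+|V|)$. Then there are an edge $uv\in F$ and $k$-element sets $U'\subseteq U$ and $V'\subseteq V$ such that all pairs in $U'\times V'$ are edges of $G$, and $u'v,uv'\in F$ for all $u'\in U'$ and $v'\in V'$.
\end{lemma}
\begin{proof}
Represent $G$ so that $uv\in E$ exactly when $u_i<v_i$ for $i=1,2,3$. Let $J$ be a set of two coordinates. Call $uv\in F$ \textbf{$J$-bulky} if at least $k-1$ vertices $u'\ne u$ with $u'v\in F$ satisfy $u'_i\le u_i$ for both $i\in J$. Call an edge of $F$ \textbf{thin} if it is bulky for no $J$.

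Of any two vertices of $U$, one is at most the other in two coordinates. So if $v$ has $\tau$ thin edges, then $\binom\tau2\le3(k-2)\tau$, and $\tau\le6k$. Hence more than $3k|U|$ edges are bulky, and some $u$ has $k$ edges that are bulky for the same $J$.

Let $V'$ consist of their other ends, and choose $v\in V'$ smallest in the coordinate outside $J$. Let $U'$ consist of $u$ and $k-1$ vertices witnessing that $uv$ is $J$-bulky. Take $u'\in U'$ and $v'\in V'$. Then $u'_i\le u_i<v'_i$ for $i\in J$, and $u'_i<v_i\le v'_i$ for $i\notin J$.
\end{proof}

\subsection{Simple sets of edges}

Let $F$ be a set of edges of $G$. Suppose that we label the vertices incident to $F$ so that the two ends of each edge of $F$ get the same label. Suppose also that we have a condition on pairs $(u,v)$, of the form defining $\chain^3$ or $\gig$, in some numbers attached to the vertices. We call $F$ \textbf{simple} if this can be done so that every edge of $F$ satisfies the condition, and any two equally labelled vertices that satisfy it are adjacent in $G$.

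In that case $F$ is covered by vertex-disjoint subgraphs of $G$, each in $\chain^3$ or $\gig$. Lemma~\ref{lem:local} and Theorem~\ref{thm:gig} give the following.

\begin{observation}\label{obs:simple}
In a $K_{k,k}$-free graph with $N$ vertices, a simple set has $O(kN)$ edges.
\end{observation}

\section{Interlacing Triples}\label{sec:triples}

This section proves the upper bound in Theorem~\ref{thm:ack}. Let $G\in\I_6$ be $K_{k,k}$-free with $N$ vertices. After deleting isolated vertices, we may treat all vertices as increasing triples, with $u$ and $v$ adjacent exactly when
\begin{equation}\label{eq:six}
u_1<v_1<u_2<v_2<u_3<v_3 .
\end{equation}
Let $\pp$ be a partition of $\R$ into intervals. An edge is \textbf{$\pp$-spread} if $v_1,u_2,v_2,u_3$ lie in four different parts. We write $\spr(G,\pp)$ for the number of such edges. We bound this number by a recursion on the number of parts.

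\subsection{Levels}

Fix partitions $\pp_0,\pp_1,\dots,\pp_q=\{\R\}$ of $\R$ into intervals, each refining the next. The parts of $\pp_0$ are called \textbf{cells}, and there are $m$ of them. Let $d(s,t)$ be the least $i$ such that $s$ and $t$ lie in one part of $\pp_i$. Two facts are immediate. If $r<s<t$, then $d(r,t)=\max\{d(r,s),d(s,t)\}$. Also,
\begin{equation}\label{eq:side}
\text{if $d(r,s)<d(s,t)$, then $r$ and $s$ are on the same side of $t$, and $d(r,t)=d(s,t)$.}
\end{equation}
The \textbf{levels} of $u\in U$ and $v\in V$ are
\[
a_1=d(u_1,u_2),\quad a_2=d(u_2,u_3),\qquad b_1=d(v_1,v_2),\quad b_2=d(v_2,v_3).
\]
Put $a=\min\{a_1,a_2\}$ and $b=\min\{b_1,b_2\}$. A vertex with a level equal to $0$ has no $\pp_0$-spread edge, so we ignore such vertices.

For $1\le i\le q$ and $Q\in\pp_i$, let $G_{i,Q}$ be the subgraph induced by the vertices whose smaller level is $i$ and whose middle coordinate lies in $Q$. These subgraphs are vertex-disjoint. Let $\pp_{i,Q}$ consist of the parts of $\pp_{i-1}$ inside $Q$, together with the at most two components of $\R\setminus Q$. Every vertex of $G_{i,Q}$ has its three coordinates in three different parts of $\pp_{i,Q}$.

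Besides simple sets, we need a second kind of edge set. Call a set of edges \textbf{coarse} if it lies in a subgraph $G'\subseteq G$ whose adjacency is the conjunction of
\begin{itemize}
\item a condition on $(a_1,a_2,b_1,b_2)$,
\item at most two comparisons between $\cell(u_s)$ and the cell of a coordinate of $v$, for one fixed $s\in\{2,3\}$, and
\item one comparison between a coordinate of $u$ and a coordinate of $v$.
\end{itemize}
Here $\cell(t)$ is the cell containing $t$, and cells are compared from left to right.

\begin{lemma}\label{lem:coarse}
A coarse set has $O(kN+k^2mq^4)$ edges.
\end{lemma}
\begin{proof}
Group the vertices of $U$ by $(a_1,a_2,\cell(u_s))$. There are at most $mq^2$ groups, and within a group the neighbourhoods in $G'$ are nested. Since $G'$ is $K_{k,k}$-free, each group has fewer than $k$ vertices of degree at least $k$ in $G'$. Let $U^*$ be the set of all these vertices, so $|U^*|\le kmq^2$. The rest of $U$ is incident to at most $kN$ edges of $G'$.

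Now fix $(b_1,b_2)$, and let $V'$ be the set of vertices of $V$ with these levels. The condition on the levels then only selects a subset of $U^*$. Between this subset and $V'$, the graph $G'$ is defined by at most three comparisons. By Lemma~\ref{lem:local}, it has $O(k|U^*|+k|V'|)$ edges there. Sum over the $q^2$ choices of $(b_1,b_2)$.
\end{proof}

\begin{lemma}\label{lem:step}
There is an absolute constant $C$ such that
\[
\spr(G,\pp_0)\le CkN+Ck^2mq^4+\sum_{i=1}^q\sum_{Q\in\pp_i}\spr(G_{i,Q},\pp_{i,Q}).
\]
\end{lemma}
\begin{proof}
We cover the $\pp_0$-spread edges $uv$ that the sum does not count by a bounded number of simple sets and coarse sets. Observation~\ref{obs:simple} and Lemma~\ref{lem:coarse} then finish the proof. Negating the coordinates and exchanging the sides preserves~\eqref{eq:six} and the notion of a spread edge. So it suffices to treat the edges with $b\le a$.

\medskip\noindent\textbf{Case 1: $a=b=i$ and $d(u_2,v_2)>i$.}
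Here $a_2,b_1>i$, so $a_1=b_2=i$. Thus $u_1,v_1,u_2$ lie in a part $Q$ of $\pp_i$, and $v_2,u_3,v_3$ lie in a later part $Q'$. The triple $(i,Q,Q')$ is determined by either end of the edge, and we use it as the label. Equally labelled vertices satisfy $u_2<v_2$. The remaining conditions $u_1<v_1<u_2$ and $v_2<u_3<v_3$ define a grid intersection graph. These edges form a simple set.

\medskip\noindent\textbf{Case 2: $a=b=i$ and $d(u_2,v_2)\le i$.}
The edge belongs to some $G_{i,Q}$. If the sum does not count it, then one of the inequalities $v_1<u_2$, $u_2<v_2$, $v_2<u_3$ has both sides in one part $P$ of $\pp_{i,Q}$. Fix which inequality this is, and label both ends by $(i,Q,P)$. The other coordinates of each vertex lie outside $P$. So for equally labelled vertices, the inequalities immediately before and after the fixed one in~\eqref{eq:six} hold automatically. Three inequalities remain. These edges form three simple sets.

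\medskip\noindent\textbf{Case 3: $b_1<a$.}
These edges satisfy
\[
b_1<a,\qquad \cell(v_1)<\cell(u_2)<\cell(v_2),\qquad u_3<v_3 .
\]
For any pair satisfying these conditions, $d(v_1,u_2)$ and $d(u_2,v_2)$ are smaller than both $a_1$ and $a_2$. By~\eqref{eq:side}, $u_1<v_1$ and $v_2<u_3$, so the pair is an edge. These edges form a coarse set.

\medskip\noindent\textbf{Case 4: $b_2<a\le b_1$.}
Consider any pair $(u,v)$ with $v_2<u_3<v_3$. Applying~\eqref{eq:side} three times gives
\begin{align}
b_2<a_2&\ \Longrightarrow\ u_2<v_2\ \text{ and }\ d(u_2,v_2)=a_2,\label{eq:i1}\\
b_2<a_2<b_1&\ \Longrightarrow\ v_1<u_2\ \text{ and }\ d(v_1,u_2)=b_1,\label{eq:i2}\\
b_2<a_2<b_1<a_1&\ \Longrightarrow\ u_1<v_1.\label{eq:i3}
\end{align}
For an edge in this case, \eqref{eq:i1} gives $a_2\le b_1$. If $a_2<b_1$, then \eqref{eq:i2} gives $b_1\le a_1$. This leaves four possibilities.

\begin{enumerate}
\item[(a)] $a_2=b_1$. Label $u$ by $a_2$ and $v$ by $b_1$. Every labelled $v$ has $b_2<b_1$, so equally labelled vertices satisfy $b_2<a_2$. By~\eqref{eq:i1}, the conditions $u_1<v_1<u_2$ and $v_2<u_3<v_3$ force adjacency. The set is simple.

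\item[(b)] $a_2<b_1<a_1$. These edges satisfy $b_2<a_2<b_1<a_1$, $\cell(v_2)<\cell(u_3)$ and $u_3<v_3$. By \eqref{eq:i1}--\eqref{eq:i3}, these conditions force adjacency. The set is coarse.

\item[(c)] $a_2<b_1=a_1$ and $\cell(u_3)\ne\cell(v_3)$. These edges satisfy $b_2<a_2<b_1$, $\cell(v_2)<\cell(u_3)<\cell(v_3)$ and $u_1<v_1$. By \eqref{eq:i1} and \eqref{eq:i2}, these conditions force adjacency. The set is coarse.

\item[(d)] $a_2<b_1=a_1$ and $\cell(u_3)=\cell(v_3)$. Label $u$ by $(a_1,\cell(u_3))$ and $v$ by $(b_1,\cell(v_3))$. Every labelled $u$ has $a_2<a_1$, and every labelled $v$ has $\cell(v_2)<\cell(v_3)$. So equally labelled vertices satisfy $a_2<b_1$ and $v_2<u_3$. By \eqref{eq:i1} and \eqref{eq:i2}, the three comparisons $u_1<v_1$, $b_2<a_2$ and $u_3<v_3$ force adjacency. The set is simple.\qedhere
\end{enumerate}
\end{proof}

\subsection{Solving the recurrence}

\begin{lemma}\label{lem:base}
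If $\pp$ has $m$ parts, then $\spr(G,\pp)\le CkN+Ck^2m\lceil\log_2m\rceil^4$.
\end{lemma}
\begin{proof}
Assume $m\ge2$. Let $\pp_0=\pp$, and obtain $\pp_i$ by merging consecutive parts of $\pp_{i-1}$ in pairs, so that $q=\lceil\log_2m\rceil$. Suppose that $G_{i,Q}$ has a $\pp_{i,Q}$-spread edge $uv$. Then $u_2$ and $v_2$ occupy the two parts inside $Q$, so $v_1$ and $u_3$ lie outside $Q$. Hence $a_1,a_2>i$, which is impossible in $G_{i,Q}$. The sum in Lemma~\ref{lem:step} therefore vanishes.
\end{proof}

\begin{lemma}\label{lem:solve}
There is an absolute constant $D$ such that, for all $j,q\ge1$ and every partition $\pp$ with $m\le8^{A_j(q)}$ parts,
\[
\spr(G,\pp)\le CjkN+D2^qk^2m .
\]
\end{lemma}
\begin{proof}
Choose $D$ so that $C(6q)^4\le D2^q$ and $Cq^4+6\cdot7^4C+D/2\le D2^q$ for all $q\ge1$. We use induction on $j$. For $j=1$ we have $\lceil\log_2m\rceil\le6q$, and Lemma~\ref{lem:base} applies.

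Let $j\ge2$. We may assume that $q$ is minimal with $m\le8^{A_j(q)}$. Put $s_0=1$ and $s_i=8^{A_j(i)}$ for $1\le i\le q$. Form $\pp_i$ by grouping the parts of $\pp$ from left to right, $s_i$ at a time. Let $N_{i,Q}$ be the number of vertices of $G_{i,Q}$, and let $m_{i,Q}=|\pp_{i,Q}|$. Since $s_{i-1}\le m$,
\[
m_{i,Q}\le s_i/s_{i-1}+2,\qquad \sum_{Q\in\pp_i}m_{i,Q}\le3|\pp_{i-1}|\le 6m/s_{i-1}.
\]

For $i=1$ we have $m_{1,Q}\le66$. By Lemma~\ref{lem:base}, the terms with $i=1$ in Lemma~\ref{lem:step} add up to at most
\[
Ck\sum_QN_{1,Q}+6\cdot7^4Ck^2m .
\]
For $i\ge2$, put $q_i=A_j(i-1)$. Then $s_{i-1}=8^{q_i}$ and $m_{i,Q}\le s_i=8^{A_{j-1}(q_i)}$. By induction, the terms with this $i$ add up to at most
\[
C(j-1)k\sum_QN_{i,Q}+6D\,4^{-q_i}k^2m .
\]
The $q_i$ are distinct integers that are at least $2$, so $\sum_i4^{-q_i}\le1/12$. Also $\sum_{i,Q}N_{i,Q}\le N$. Lemma~\ref{lem:step} now gives
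\[
\spr(G,\pp)\le CjkN+\big(Cq^4+6\cdot7^4C+D/2\big)k^2m .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
$Z_{\I_6}(n;k)=O(nk\,\alpha(n/k))$.
\end{theorem}
\begin{proof}
The vertices have at most $6n$ coordinates in total, all distinct. Choose a partition $\pp$ with $m\le7n/k$ parts, each containing at most $k$ coordinates. An edge that is not spread is determined by two coordinates in a common part. There are at most $mk^2\le7nk$ such edges. For the spread edges, apply Lemma~\ref{lem:solve} with $q=3$ and $j=\alpha(n/k)$. This is allowed because $8^{A_j(3)}\ge8^{n/k}\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ack}]
Combine Theorem~\ref{thm:upper} with Theorem~\ref{thm:lower} in Appendix~\ref{sec:lower}.
\end{proof}

\section{Comparison Classes}\label{sec:classes}

This section proves Theorem~\ref{thm:main}. Let $\C=\C(\Phi)$, and let $G\in\C$ be $K_{k,k}$-free with at most $n$ vertices on each side. The coordinates of the two ends of an edge appear in some ordering $w$ of $\Phi$, and we then call it a \textbf{$w$-edge}. The number of orderings depends only on $\Phi$, so we fix $w$ and count the $w$-edges.

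Number the variables $x_1,x_2,\dots$ and $y_1,y_2,\dots$ in the order of $w$. Delete all vertices whose coordinates are not increasing in this numbering, as they have no $w$-edges. The remaining vertices satisfy all inequalities of $\Phi$ within $X$ and within $Y$.

\subsection{Corners}

An inequality $x_i<y_j$ is \textbf{forward}, an inequality $y_j<x_i$ is \textbf{backward}, and both have \textbf{position} $(i,j)$. Each occupies an interval of $w$, from its smaller variable to its larger one. A forward or backward inequality of $\Phi$ is a \textbf{corner} if its interval contains the interval of no other inequality of $\Phi$ with the same direction. Since coordinates are increasing, two vertices are adjacent exactly when they satisfy all corners.

Write $c\prec c'$ if both entries of the position of $c$ are smaller than those of $c'$. Two corners \textbf{conflict} if they are distinct and incomparable under $\prec$. Corners with the same direction never conflict, because their intervals are not nested. A forward corner $(i,j)$ and a backward corner $(i',j')$ cannot have $i'\le i$ and $j\le j'$, since $w$ satisfies both. Hence, if they conflict, then
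\begin{equation}\label{eq:conflict}
i\le i',\qquad j'\le j,\qquad\text{and at least one of these is strict.}
\end{equation}
A \textbf{gadget} is a single corner or a conflicting pair. A single corner admits the type $\I_2$. A pair as in~\eqref{eq:conflict} admits the type $\I_3$ if $i<i'$, and the type $\oI_3$ if $j'<j$. Two gadgets are \textbf{independent} if they are disjoint and no corner of one conflicts with a corner of the other.

\begin{lemma}\label{lem:gadgets}
If pairwise independent gadgets admit the types $\D_1,\dots,\D_r$, then some layout has disjoint stretches of these types. Hence $\D_1\cdots\D_r\subseteq\C$.
\end{lemma}
\begin{proof}
Call a point $(s,t)$ \textbf{closed} if the set $\{x_1,\dots,x_s,y_1,\dots,y_t\}$ contains the smaller variable of a corner whenever it contains the larger one. Coordinatewise minima and maxima of closed points are closed. Every increasing sequence of closed points from $(0,0)$ to $(|X|,|Y|)$ gives a layout. The variables added in one step form a single block if they come from one side. Otherwise we list them as singleton blocks in the order of $w$.

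For a forward corner $(i,j)$, the points
\[
(i-1,j-1),\quad(i,j-1),\quad(i,j)
\]
are closed. Indeed, a forward corner violating this would be different from $(i,j)$ and incomparable with it. A backward corner $(i',j')$ violating it would have $i'\le i$ and $j\le j'$. Both are impossible. These three points give a stretch of type $\I_2$. Symmetrically, a backward corner $(i',j')$ gives the closed points $(i'-1,j'-1)$, $(i'-1,j')$ and $(i',j')$, and a stretch of type $\oI_2=\I_2$.

Now take a conflicting pair with $i<i'$. The points
\[
(i-1,j'-1),\quad(i,j'-1),\quad(i,j),\quad(i',j)
\]
are minima or maxima of the points just found, so they are closed. They give the blocks $\{x_i\}$, $\{y_{j'},\dots,y_j\}$ and $\{x_{i+1},\dots,x_{i'}\}$, which form a stretch of type $\I_3$. The type $\oI_3$ is symmetric.

Finally, by transitivity, a corner that is comparable with both members of a conflicting pair precedes both or follows both. So of two independent gadgets, one wholly precedes the other, and its last point is coordinatewise at most the first point of the other. The sequences of all the gadgets can therefore be concatenated.
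\end{proof}

Each of $\I_2^4$, $\I_3\cdot\I_2^2$, $\oI_3\cdot\I_2^2$, $\I_3^2$ and $\oI_3^2$ contains $\prig$. This gives three restrictions.

\begin{corollary}\label{cor:restrict}
Suppose that $\C$ does not contain $\prig$.
\begin{enumerate}
\item[(i)] Among any four corners, two conflict. In particular, at most three corners have the same direction.
\item[(ii)] Any two corners that are independent of the same conflicting pair conflict with each other.
\item[(iii)] Of two independent conflicting pairs, one admits only $\I_3$ and the other admits only $\oI_3$.
\end{enumerate}
\end{corollary}

\subsection{Active boundaries}

Split $w$ into \textbf{runs}, the maximal intervals of variables from one side. A \textbf{boundary} is the gap between two consecutive runs. A corner is \textbf{short} if its interval crosses just one boundary, and that boundary is then \textbf{active}.

\begin{lemma}\label{lem:few}
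If at most three boundaries are active, then there are at most $12nk$ $w$-edges.
\end{lemma}
\begin{proof}
For each active boundary, require the last variable before it to be smaller than the first variable after it. These requirements define a graph in $\chain^3$ that includes all $w$-edges. Suppose that there are more than $12nk$ $w$-edges, and apply Lemma~\ref{lem:local} to them. We obtain $uv$, $U'$ and $V'$. We claim that every pair $(u',v')\in U'\times V'$ is an edge of $G$, which is a contradiction.

The pair satisfies the requirements, and hence all short corners. Let $x_i<y_j$ be a corner that is not short. Then $w$ has variables $y\in Y$ and $x\in X$ with $x_i<y<x<y_j$. Since $u'v$, $uv$ and $uv'$ are $w$-edges,
\[
x_i(u')<y(v)<x(u)<y_j(v').
\]
So the corner holds for $(u',v')$. Backward corners are symmetric.
\end{proof}

\begin{lemma}\label{lem:many}
Suppose that $\C$ does not contain $\prig$ and that at least four boundaries are active. Then one of the following holds.
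\begin{itemize}
\item The $w$-edges lie in a subgraph of $G$ that belongs to $\gig$.
\item The class $\C$ contains $\diag$, and the $w$-edges lie in a subgraph of $G$ that belongs to $\I_6$ or $\oI_6$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose short corners $c_1,c_2,c_3,c_4$ on four different boundaries, listed from left to right. Short corners on distinct, non-adjacent boundaries occupy disjoint intervals of $w$, so they do not conflict.

\medskip\noindent\textbf{Case 1: there are two independent conflicting pairs.}
By Corollary~\ref{cor:restrict}(iii), after exchanging the sides if necessary, the two pairs are
\[
x_i<y_j<x_{i'}\qquad\text{and}\qquad y_l<x_h<y_{l'},\qquad\text{where } i<i'<h\text{ and } j<l<l'.
\]
If there is no other corner, then $G\in\gig$, and we are done.

Let $c$ be another corner. If $c$ were independent of one pair, then by Corollary~\ref{cor:restrict}(ii) it would conflict with both members of the other pair. This is impossible, as one of them has the direction of $c$. So $c$ conflicts with a member of each pair.

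Suppose that $c$ is backward. It conflicts with $(i,j)$, so its second entry is at most $j$. It then precedes the backward corner $(i',j)$, and hence the whole second pair, a contradiction. So $c$ is a forward corner $x_s<y_t$. It conflicts with $(i',j)$ and $(h,l)$, and it is comparable with $(i,j)$ and $(h,l')$. Thus
\[
i<s\le i',\qquad l\le t<l'.
\]
By Corollary~\ref{cor:restrict}(i), there are no further corners. The blocks
\[
\{x_1,\dots,x_i\},\ \{y_1,\dots,y_j\},\ \{x_{i+1},\dots,x_{h-1}\},\ \{y_{j+1},\dots,y_{l'-1}\},\ \{x_h,\dots\},\ \{y_{l'},\dots\}
\]
form a layout in which the five corners join neighbouring blocks. By Lemma~\ref{lem:layout}, $\C$ contains $\I_6$, and hence $\diag$.

The corners $c_1,\dots,c_4$ include both backward corners or all three forward corners. Those with a common direction lie on non-adjacent boundaries, so their intervals are disjoint. Accordingly, $w$ satisfies one of the chains
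\[
x_i<y_j<x_{i'}<y_l<x_h<y_{l'},\qquad x_i<y_j<x_s<y_t<x_h<y_{l'} .
\]
Either chain implies all five corners, because $s\le i'$ and $l\le t$. So the chain satisfied by $w$ defines a subgraph of $G$ in $\I_6$ that includes all $w$-edges.

\medskip\noindent\textbf{Case 2: there are no two independent conflicting pairs.}
By Corollary~\ref{cor:restrict}(ii),
\begin{equation}\label{eq:one}
\text{at most one corner is independent of any given conflicting pair.}
\end{equation}
Among $c_1,\dots,c_4$ there is a conflict, by Corollary~\ref{cor:restrict}(i), and only consecutive ones can conflict. By~\eqref{eq:one}, one of $c_2$ and $c_3$ conflicts with both of its neighbours. Reversing all inequalities and exchanging the sides if necessary, we may assume that $c_2$ is backward and conflicts with the forward corners $c_1$ and $c_3$. These three corners lie on the boundaries between four consecutive runs $R_0,R_1,R_2,R_3$, where $R_0\subseteq X$. The corner $c_4$ is independent of $\{c_1,c_2\}$.

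The runs form a layout in which $R_0,\dots,R_3$ is a stretch. The corner $c_4$ either extends this stretch or joins two later runs. By Lemma~\ref{lem:layout}, $\C$ contains $\I_5$ or $\I_4\cdot\I_2$, and hence $\diag$.

Let $f\ne c_4$ be a forward corner and $g\ne c_4$ a backward corner. We claim that they conflict. By~\eqref{eq:one} for the pair $\{c_1,c_2\}$, the corner $f$ conflicts with $c_2$, and $g$ conflicts with $c_1$. Suppose that $f$ and $g$ do not conflict. If $c_4$ is forward, then both $g$ and $c_4$ are independent of $\{f,c_2\}$. If $c_4$ is backward, then both $f$ and $c_4$ are independent of $\{c_1,g\}$. Either outcome contradicts~\eqref{eq:one}.

Among the corners other than $c_4$, let $x^*$ be the last $X$-variable of a forward corner, and let $y^*$ be the last $Y$-variable of a backward corner. By the claim and~\eqref{eq:conflict}, these corners satisfy, in the order $w$,
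\[
x_i\le x^*,\ \ y^*\le y_j\quad\text{if forward},\qquad\qquad y_j\le y^*,\ \ x^*\le x_i\quad\text{if backward},
\]
where $(i,j)$ is the position of the corner. In particular, $y^*$ lies between the $Y$-variables of $c_2$ and $c_1$, so $y^*\in R_1$. Likewise, $x^*$ lies between the $X$-variables of $c_3$ and $c_2$, so $x^*\in R_2$. Let $x^-$ be the last variable of $R_0$, and let $y^+$ be the first variable of $R_3$. Then $w$ satisfies
\begin{equation}\label{eq:hook}
x^-<y^*<x^*<y^+ .
\end{equation}

This chain implies every corner other than $c_4$. A backward corner follows from $y^*<x^*$. For a forward corner $x_i<y_j$, we cannot have both $x_i\in R_2$ and $y_j\in R_1$. So $x_i\le x^-$ or $y^+\le y_j$, and the corner follows from $x^-<y^*$ or from $x^*<y^+$, respectively. Therefore~\eqref{eq:hook} and $c_4$ together define a subgraph of $G$ that includes all $w$-edges. It belongs to $\I_4\cdot\I_2\subseteq\I_6$.
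\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Phi$ is satisfiable, $K_{k-1,n}\in\C$, and $Z_\C(n;k)\ge(k-1)n$. The lower bounds in the second and third cases are Theorem~\ref{thm:lower} and Corollary~\ref{cor:prig}.

Suppose that $\C$ does not contain $\prig$. By Lemmas~\ref{lem:few} and~\ref{lem:many} and Theorems~\ref{thm:gig} and~\ref{thm:upper}, every ordering accounts for $O(nk\,\alpha(n/k))$ edges. If $\C$ does not contain $\diag$ either, then the second outcome of Lemma~\ref{lem:many} cannot occur, and every ordering accounts for $O(nk)$ edges. Summing over the orderings proves both upper bounds.
\end{proof}

The proof used the absence of $\prig$ only through Lemma~\ref{lem:gadgets}, and it always found $\diag$ in a layout. So the finitely many layouts of $\Phi$ decide the case.

\begin{corollary}\label{cor:decide}
Up to exchanging the sides, $\C(\Phi)$ is in the third case of Theorem~\ref{thm:main} exactly when some layout has disjoint stretches of types $(\I_3,\I_3)$, $(\I_3,\I_2,\I_2)$ or $(\I_2,\I_2,\I_2,\I_2)$. Otherwise it is in the second case exactly when some layout has a stretch of type $\I_5$ or disjoint stretches of types $(\I_4,\I_2)$. Here the stretches may occur in any order, and $\oI_2=\I_2$ and $\oI_4=\I_4$ as classes.
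\end{corollary}

\begin{thebibliography}{99}\small

\bibitem{ABHSZ} S.~Adenwalla, S.~Braunfeld, T.~Hons, J.~Sylvester and V.~Zamaraev. Set-defined graph classes: $\chi$-boundedness meets tropical algebra. arXiv:2607.23754, 2026.

\bibitem{AS} N.~Alon and B.~Schieber. Optimal preprocessing for answering on-line product queries. Technical Report 71/87, Tel Aviv University, 1987.

\bibitem{AKRR} C.~Avart, B.~Kay, C.~Reiher and V.~R\"odl. The chromatic number of finite type-graphs. \emph{J. Combin. Theory Ser. B} 122, 2017.

\bibitem{BCSTT} A.~Basit, A.~Chernikov, S.~Starchenko, T.~Tao and C.-M.~Tran. Zarankiewicz's problem for semilinear hypergraphs. \emph{Forum Math. Sigma} 9, 2021.

\bibitem{MPT} D.~Catanzaro, S.~Chaplick, S.~Felsner, B.~V.~Halld\'orsson, M.~M.~Halld\'orsson, T.~Hixon and J.~Stacho. Max point-tolerance graphs. \emph{Discrete Appl. Math.} 216, 2017.

\bibitem{COZ} P.~Chalermsook, L.~Orgo and M.~Zarsav. On geometric bipartite graphs with asymptotically smallest Zarankiewicz numbers. In \emph{GD 2025}, LIPIcs 357, article 21. arXiv:2510.20737.

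\bibitem{CH} T.~M.~Chan and S.~Har-Peled. On the number of incidences when avoiding an induced biclique in geometric settings. In \emph{SODA 2023}. arXiv:2112.14829.

\bibitem{CDLSW} T.-W.~Chao, Z.~Dong, H.~Liu, X.~Shu and S.~Wang. A dichotomy for hypergraph Zarankiewicz problems on axis-parallel boxes. arXiv:2604.20815, 2026.

\bibitem{Chazelle} B.~Chazelle. Lower bounds for orthogonal range searching: I. The reporting case. \emph{J. ACM} 37, 1990.

\bibitem{CFPS} J.~R.~Correa, L.~Feuilloley, P.~P\'erez-Lantero and J.~A.~Soto. Independent and hitting sets of rectangles intersecting a diagonal line: algorithms and complexity. \emph{Discrete Comput. Geom.} 53, 2015.

\bibitem{HS} S.~Hart and M.~Sharir. Nonlinearity of Davenport--Schinzel sequences and of generalized path compression schemes. \emph{Combinatorica} 6, 1986.

\bibitem{HMST} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov and I.~Tomon. $C_4$-free subgraphs of high degree with geometric applications. arXiv:2506.23942, 2025.

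\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.} 3, 1954.

\bibitem{Nivasch} G.~Nivasch. Improved bounds and new techniques for Davenport--Schinzel sequences and their generalizations. \emph{J. ACM} 57, 2010.

\bibitem{Pettie} S.~Pettie. An inverse-Ackermann type lower bound for online minimum spanning tree verification. \emph{Combinatorica} 26, 2006.

\bibitem{Smo} S.~Smorodinsky. A survey of Zarankiewicz problems in geometry. arXiv:2410.03702, 2024.

\bibitem{TZ} I.~Tomon and D.~Zakharov. Tur\'an-type results for intersection graphs of boxes. \emph{Combin. Probab. Comput.} 30, 2021.

\bibitem{WS} A.~Wiernik and M.~Sharir. Planar realizations of nonlinear Davenport--Schinzel sequences by segments. \emph{Discrete Comput. Geom.} 3, 1988.

\end{thebibliography}

\appendix

\section{Lower bounds}\label{sec:lower}

As in~\cite{COZ,HMST}, we pass from $k=2$ to general $k$ by duplication. Replace every vertex of a $K_{2,2}$-free graph by $k-1$ copies with the same coordinates. The result is in the same comparison class and has $(k-1)^2$ times as many edges. It is $K_{k,k}$-free, because any $k$ vertices come from at least two originals. Starting from Theorem~\ref{thm:prig} with $\lfloor n/k\rfloor$ vertices on each side, we obtain the following known bound.

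\begin{corollary}\label{cor:prig}
$Z_{\prig}(n;k)=\Omega\big(nk\,\frac{\log(n/k)}{\log\log(n/k)}\big)$.
\end{corollary}

\subsection{Rectangles anchored on the diagonal}

All rectangles below have the form $(x_1,x_2)\times(x_2,x_3)$, and all points lie above the diagonal. A \textbf{$(t,r)$-configuration} consists of rectangles, vertical lines called \textbf{columns}, and $r$ points on each column, such that:
\begin{enumerate}
\item[(a)] every point lies in exactly $t$ rectangles;
\item[(b)] two points share at most one rectangle, and they share none if they are on the same column;
\item[(c)] no abscissa of a column equals a coordinate of a rectangle or the ordinate of a point.
\end{enumerate}
Define $M(0,r)=2$ for $r\ge0$ and $M(t,0)=4$ for $t\ge1$. For $t,r\ge1$, define
\[
M(t,r)=M\cdot M(t-1,M),\qquad\text{where } M=M(t,r-1).
\]

\begin{lemma}\label{lem:config}
For all $t,r\ge0$, there is a $(t,r)$-configuration with $M(t,r)$ columns and at most $M(t,r)$ rectangles.
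\end{lemma}
\begin{proof}
We use induction on $t$, and for fixed $t$ on $r$. If $t=0$ or $r=0$, no rectangles are needed.

Otherwise, take the $(t,r-1)$-configuration, which has $M=M(t,r-1)$ columns, and call it \textbf{inner}. Take the $(t-1,M)$-configuration and call it \textbf{outer}. For each outer column, with abscissa $c$, let $J_c=(c-\varepsilon,c+\varepsilon)$. By (c), we can choose $\varepsilon$ so that the closures of these intervals are disjoint and contain no coordinate of an outer rectangle and no ordinate of an outer point. For each $c$, do the following.
\begin{itemize}
\item Insert a copy of the inner configuration, scaled and translated along the diagonal so that all its coordinates lie in $J_c$.
\item Move the $M$ points of the outer column horizontally onto the $M$ columns of this copy, one point to each.
\item Add a \textbf{new} rectangle $J_c\times(c+\varepsilon,\Lambda)$, where $\Lambda$ exceeds all other coordinates.
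\end{itemize}
The columns of the result are those of the copies. There are $M(t,r)$ of them, each has $r$ points, and (c) holds.

We now list the incidences. A rectangle of a copy lies in $J_c\times J_c$, so it contains only points of that copy. A rectangle containing a point of the copy has its coordinate $x_2$ between the two coordinates of the point, and hence in $J_c$. It therefore belongs to the copy. Moving the outer points does not change their incidences with outer rectangles. The new rectangle over $J_c$ contains exactly the $M$ points that came from the outer column at $c$.

Each outer point gains one rectangle, so (a) holds. Two points in the same new rectangle came from one outer column, so they share no other rectangle. Each column has just one outer point, and that point shares no rectangle with an inner point. So (b) holds.

Finally, let $\rho(t,r)$ be the number of rectangles divided by the number of columns. Then $\rho(0,r)=\rho(t,0)=0$, and
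\[
\rho(t,r)=\rho(t,r-1)+\frac{1+\rho(t-1,M)}{M}.
\]
For $t\ge1$ we have $M(t,s)\ge2^{s+2}$. By induction on $t$, it follows that $\rho(t,r)\le\sum_{s=0}^{r-1}2/2^{s+2}\le1$.
\end{proof}

\begin{lemma}\label{lem:size}
$M(t,1)\le A_{t+4}(3)$.
\end{lemma}
\begin{proof}
We show by the same induction that $M(t,r)\le A_{t+2}(3r+3)$. This is clear if $t=0$ or $r=0$. Otherwise, put $g=A_{t+1}$ and $z=A_{t+2}(3r)$. Then $g(s)\ge2^s$ for all $s\ge1$, and $4\le M\le z$ for $M=M(t,r-1)$. Hence $3M+3\le2^M\le g(z)$, and
\[
M(t-1,M)\le g(3M+3)\le g(g(z)).
\]
It follows that $M(t,r)\le g(g(z))^2\le g(g(g(z)))=A_{t+2}(3r+3)$. In particular,
\[
M(t,1)\le A_{t+2}(6)\le A_{t+2}(A_{t+3}(3))=A_{t+3}(4)=A_{t+4}(3).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
$Z_{\diag}(n;k)=\Omega(nk\,\alpha(n/k))$.
\end{theorem}
\begin{proof}
Let $n'=\lfloor n/k\rfloor$ and $t=\alpha(n')-5$. Since $A_j(3)$ is strictly increasing in $j$, we have $t\ge\alpha(n/k)-6$. If $t<1$, the graph $K_{k-1,n}$ suffices.

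Otherwise $M(t,1)<n'$ by Lemma~\ref{lem:size}. Place $\lfloor n'/M(t,1)\rfloor$ copies of the $(t,1)$-configuration of Lemma~\ref{lem:config} in disjoint squares along the diagonal. The incidence graph is $K_{2,2}$-free, has at most $n'$ vertices on each side, and has at least $tn'/2$ edges. Duplication gives a $K_{k,k}$-free graph in $\diag$ with at most $n$ vertices on each side and at least $(k-1)^2tn'/2=\Omega(nk\,\alpha(n/k))$ edges.
\end{proof}

\end{document}
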